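\documentclass[11pt]{article}
\usepackage[margin=2cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\Q}{\mathbf{Q}}
\newcommand{\Z}{\mathring{M}}
\newcommand{\T}{\mathcal{T}}
\newcommand{\E}{\mathcal{E}}
\DeclareMathOperator*{\osc}{osc}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\capa}{cap}
\newcommand{\pf}{\noindent\textbf{Proof.} }
\newcommand{\fin}{\hfill$\diamond$\par\medskip}

\begin{document}

\title{On the domains that admit the Helmholtz decomposition\\ in critical Morrey spaces}
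\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a necessary and sufficient geometric condition for the Helmholtz decomposition in $M_{2,n-2}$, the largest Morrey space of locally finite energy that is critical for the Navier--Stokes equations. Let $\Omega\subset\R^n$, $n\ge3$, be a bounded or unbounded domain that supports the Sobolev--Poincar\'e inequality, for example a John domain. Then the decomposition holds in $M_{2,n-2}(\Omega)$ if and only if the balls of the inner metric satisfy a scale-invariant Poincar\'e inequality. On bounded and exterior domains of this class it holds in $M_{2,\lambda}$ for all $\lambda<n-2$, with no further condition. On a bounded John domain, the same Poincar\'e inequality is necessary for the decomposition in every $M_{q,\lambda}$ with $q\ge2$ and $\lambda\ge n-q$, and in particular in $L^n$. The sufficiency statements include Zorko and block spaces. For a perforated wall, the criterion becomes a capacity density condition on the holes.
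\end{abstract}

\tableofcontents

\section{Introduction}

Let $\Omega$ be a domain, that is, a non-empty connected open set, in $\R^n$ with $n\ge3$. A Helmholtz decomposition of a vector field $\bu$ on $\Omega$ is a splitting
\[
\bu=\nabla p+\bw
\]
in which $\bw$ has zero divergence and no flux through $\partial\Omega$. In $L^2(\Omega)$ the splitting is orthogonal and exists on every domain. We write $\Q\bu=\nabla p$ and $\mathbf P=I-\Q$ for the two orthogonal projections. In other function spaces its validity depends on $\Omega$, and the basic problem is to decide for which domains it holds.

The spaces of most interest are dictated by the Navier--Stokes equations
\[
\partial_t\bw-\mathbf P\Delta\bw+\mathbf P(\bw\cdot\nabla)\bw=0 .
\]
Global solutions for small data are sought in \emph{critical} spaces, whose norms are invariant under $\bw(x)\mapsto\mu\bw(\mu x)$. Among these are the Morrey spaces
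\begin{equation}\label{chain}
L^n\hookrightarrow M_{q,n-q}\hookrightarrow M_{2,n-2},\qquad 2\le q\le n .
\end{equation}
The last one contains every translation-invariant critical space that embeds in $L^2_{\rm loc}$. Morrey spaces entered the subject through the work of Giga and Miyakawa \cite{GM}, Kato \cite{Kato} and Taylor \cite{Taylor}.

In $L^q$, $1<q<\infty$, the decomposition is due to Fujiwara and Morimoto \cite{FM} for smooth bounded domains, and to Simader and Sohr \cite{SS} for bounded and exterior $C^1$ domains. Farwig and Sohr \cite{FS} treated aperture domains, and Geng and Shen \cite{GS} treated bounded convex ones. Fabes, Mendez and Mitrea \cite{FMM} showed that $3/2\le q\le3$ is the exact range valid on all bounded Lipschitz domains. Maslennikova and Bogovskii \cite{MB} found smooth unbounded counterexamples, which led Farwig, Kozono and Sohr \cite{FKS} to work in $L^q\cap L^2$ and $L^q+L^2$. Fr\"ohlich \cite{Fr} considered Muckenhoupt weights, and Giga and Gu \cite{GG} considered spaces of $BMO$ type. Our starting point is the paper of Ferreira and Santana \cite{FeSa}, who proved the decomposition in Morrey, Zorko and block spaces on bounded and exterior $C^1$ domains. These works give sufficient conditions or counterexamples. For $n\ge3$ we know of no earlier geometric condition that is both necessary and sufficient within a general class of rough domains.

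Here we find such a condition for $M_{2,n-2}$. Among all domains supporting the Sobolev--Poincar\'e inequality, the decomposition holds in this space exactly when inner balls satisfy a scale-invariant Poincar\'e inequality. Smoothness of the boundary plays no part. What matters is whether nearby parts of the fluid communicate through openings that are large enough at every scale.

The necessity of the condition is the main point. The closest results come from heat kernel theory, where volume doubling and the Poincar\'e inequality characterize two-sided Gaussian bounds \cite{Gr,SC}. In the presence of Sobolev inequalities, Hebisch and Saloff-Coste \cite{HS} derived these bounds from elliptic regularity. Coulhon \cite{Cou} derived them from $L^q$ gradient estimates with $q$ larger than the dimension. Bernicot, Coulhon and Frey \cite{BCF} derived them from an $L^q$ gradient estimate combined with an $L^q$ Poincar\'e inequality. Our hypothesis sits at the endpoint. It has the scaling of $L^n$, so it gives no H\"older continuity by embedding, and we have no Poincar\'e inequality on balls to start from.

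The proof of necessity has three steps. First, we apply Green's identity on each of about $\log(R/r)$ annuli and add the results. A Hardy inequality of $L^1$ type then shows that the scaled energy of a bounded Neumann harmonic function decays like $(\log(R/r))^{-4/3}$. Second, since $4/3>1$, this decay is summable over dyadic scales. Together with the connectedness of inner balls, it gives a uniform modulus of continuity. Third, a level set iteration converts that modulus into the Poincar\'e inequality. The sufficiency part uses the methods of Moser \cite{Mo} and Campanato \cite{Ca}, together with a new approximation lemma for block spaces that is valid on arbitrary domains. The passage from Zorko spaces to block and Morrey spaces by duality follows \cite{FeSa}.

\subsection{Statement of the main results}

Let $1<q<\infty$, $q'=q/(q-1)$ and $0\le\lambda<n$, and put $\Omega_r(x)=\Omega\cap B(x,r)$. Functions are real valued. Norms and integrals are over $\Omega$ unless another set is shown.

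\begin{definition}[Morrey, Zorko and Block Spaces]
The Morrey space $M_{q,\lambda}$ is defined by the norm
\[
\|f\|_{M_{q,\lambda}}=\sup_{x\in\Omega,\ r>0}r^{-\lambda/q}\|f\|_{L^q(\Omega_r(x))},
\]
and the Zorko space $\Z_{q,\lambda}$ is the closure of $C_0^\infty(\Omega)$ in it. A \emph{block} is a function $a$ that vanishes outside some $\Omega_r(x)$ and satisfies $\|a\|_{q'}\le r^{-\lambda/q}$. The space $H_{q',\lambda}$ consists of the sums $\sum c_ka_k$ of blocks with $\sum|c_k|<\infty$, normed by the infimum of $\sum|c_k|$.
\end{definition}

We use the duality relations (see \cite{AX,FeSa})
\begin{equation}\label{dual}
(\Z_{q,\lambda})^*=H_{q',\lambda},\qquad (H_{q',\lambda})^*=M_{q,\lambda},
\end{equation}
which pass from $\R^n$ to any open set by extension by zero.

\begin{definition}[Helmholtz Decomposition]
Let $X$ be one of these three spaces of vector fields. Put $GX=\{\nabla p:p\in W^{1,1}_{\rm loc}(\Omega)\}\cap X$. Let $SX$ be the closure of $C^\infty_{0,\sigma}(\Omega)$, the space of divergence-free test fields. As in \cite{FeSa}, the closure is taken in norm for Zorko spaces and in the weak-star topology otherwise. The decomposition \emph{holds in $X$} if $X=GX\oplus SX$.
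\end{definition}

Both summands are closed, so the associated projections are then bounded. For $\lambda=0$ this is the usual notion in $L^q$.

The \emph{inner distance} $d(x,y)$ is the infimum of the lengths of curves joining $x$ to $y$ in $\Omega$. The \emph{inner balls} $D(x,r)=\{y\in\Omega:d(x,y)<r\}$ are connected open subsets of $\Omega_r(x)$.

\begin{definition}[Sobolev and Poincar\'e Conditions]
Let $1<s<n$ and $s^*=ns/(n-s)$. We say that $\Omega$ satisfies $(S_s)$ if
\[
\inf_{c\in\R}\|f-c\|_{s^*}\le C\|\nabla f\|_s\qquad\text{for all }f\in W^{1,s}_{\rm loc}(\Omega).
\]
It satisfies $(P)$ if there are $C,\kappa\ge1$ such that, for all $x\in\Omega$ and $r>0$,
\begin{equation}\label{P}
\inf_{c\in\R}\int_{D(x,r)}|f-c|^2\le Cr^2\int_{D(x,\kappa r)}|\nabla f|^2\qquad\text{for all }f\in W^{1,2}_{\rm loc}(D(x,\kappa r)).
\end{equation}
It satisfies $(P_\infty)$ if \eqref{P} holds for one center and a sequence of radii tending to infinity.
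\end{definition}

Every bounded John domain satisfies $(S_s)$ for all $1<s<n$ \cite{Bo}. Bounded and exterior domains with $(S_2)$ satisfy $(P_\infty)$ automatically (Lemma \ref{volume}).

\begin{theorem}[Characterization at the Critical Index]\label{main}
Let $\Omega\subset\R^n$, $n\ge3$, be a domain satisfying $(S_2)$.
\begin{itemize}
\item[(I)] The Helmholtz decomposition holds in $M_{2,n-2}$ if and only if $\Omega$ satisfies $(P)$. In that case it also holds in $\Z_{2,n-2}$ and $H_{2,n-2}$.
\item[(II)] If $\Omega$ is bounded or exterior, or more generally satisfies $(P_\infty)$, then the decomposition holds in $M_{2,\lambda}$, $\Z_{2,\lambda}$ and $H_{2,\lambda}$ for all $0\le\lambda<n-2$.
\end{itemize}
\end{theorem}

The same condition governs the other critical spaces.

\begin{theorem}[Other Exponents]\label{second}
Let $\Omega$ satisfy $(S_s)$ for all $1<s<n$.
\begin{itemize}
\item[(I)] Let $2<q<n$, and suppose that the decomposition holds in $L^q$. Then it holds in $M_{q,n-q}$ if and only if $\Omega$ satisfies $(P)$. Under $(P_\infty)$ it holds in $M_{q,\lambda}$ for all $0\le\lambda<n-q$. In both cases it then holds in the corresponding spaces $\Z_{q,\lambda}$ and $H_{q',\lambda}$.
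\item[(II)] Suppose that $(P)$ fails. Then $\Q$, acting on test fields, is unbounded from $L^n$ to $M_{2,n-2}$. It is also unbounded in the norm of every $M_{q,\lambda}$ with $q\ge2$ and $\lambda\ge n-q$. If $\Omega$ is bounded, the decomposition fails in all these spaces, and in particular in $L^q$ for $n\le q<\infty$.
\end{itemize}
\end{theorem}

\begin{remark}
Uniform domains satisfy $(P)$ and the bound $|D(x,r)|\ge cr^n$ up to their diameter \cite{BS,GSC}. These two properties imply $(S_2)$ \cite[Theorem 5.1]{HK}. Thus the decomposition holds in $M_{2,n-2}$ on all bounded and exterior Lipschitz domains, and on many domains with fractal boundary. Within the class $(S_2)$, its validity is a bi-Lipschitz invariant. By contrast, for $n\ge4$ the decomposition in $L^n$ fails on some Lipschitz domains \cite{FMM}.
\end{remark}

\begin{remark}
Let $A$ be the Stokes operator. Since $e^{-tA}\mathbf P\bu\to\mathbf P\bu$ in $L^2$ as $t\to0$, Theorem \ref{second}(II) shows that $(P)$ is necessary for $e^{-tA}\mathbf P$ to be bounded, uniformly for small $t$, in any norm between those of $L^n$ and $M_{2,n-2}$.
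\end{remark}

\begin{remark}
Proposition \ref{wall} exhibits John domains without $(P)$. Proposition \ref{sharp} exhibits a John domain with $(P)$ on which, among all $M_{q,\lambda}$ with $q\ge2$, the decomposition holds only for $q=2$ and $\lambda\le n-2$. So the indices in Theorem \ref{main} cannot be raised, and the hypothesis on $L^q$ in Theorem \ref{second}(I) cannot be dropped. We do not treat Morrey spaces with $q<2$.
\end{remark}

\subsection{Organization of the manuscript}

Section \ref{prelim} collects consequences of the Sobolev inequality and local estimates for the Neumann problem. Section \ref{aux} contains three tools: a flux estimate, an $L^1$ Hardy inequality and the approximation lemma. In Section \ref{proofs} we prove sufficiency (Subsection \ref{suff}) and necessity (Subsection \ref{nec}), and then discuss perforated walls (Subsection \ref{examples}).

\section{Preliminaries}\label{prelim}

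\subsection{Basic notations}

From now on $\Omega$ satisfies $(S_2)$. The constants $c,C>0$ depend only on $n$, the exponents and the constants in the hypotheses in force.

By de Rham's lemma \cite[Lemma III.1.1]{Galdi}, a locally integrable field that annihilates $C^\infty_{0,\sigma}(\Omega)$ is a gradient. With \eqref{dual} and the Hahn--Banach theorem, this gives
\begin{equation}\label{ann}
SM=(GH)^\perp,\qquad S\Z=\Z\cap(GH)^\perp,\qquad GH=(S\Z)^\perp,\qquad SH=(G\Z)^\perp,
\end{equation}
where $M=M_{q,\lambda}$, $\Z=\Z_{q,\lambda}$ and $H=H_{q',\lambda}$.

\begin{remark}\label{bounded}
If $\Omega$ is bounded and $q\ge2$, then $M\subset L^2\subset H$. By \eqref{ann}, any splitting $\bu=\nabla p+\bw\in GM+SM$ then has $\nabla p=\Q\bu$.
\end{remark}

Put $\ell=|\Omega|^{1/n}$, and define $R_0$ by $|B(0,R_0)|=|\Omega|/2$. Both numbers may be infinite, and terms containing $\ell^{-2}$ are then omitted. A finite radius $r>0$ is \emph{admissible} if it does not exceed the diameter of $\Omega$ for the distance $d$. Every finite $r\le R_0$ is admissible.

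If $(S_s)$ holds, then estimating the constant in it on the set $\{f=0\}$ gives
\begin{equation}\label{sob0}
\|f\|_{s^*}\le C\|\nabla f\|_s\qquad\text{whenever $|\{f\ne0\}|$ is finite and at most }|\Omega|/2 .
\end{equation}
By $(S_2)$ and H\"older's inequality, $\E=\{f\in L^{2^*}:\nabla f\in L^2\}$ is a Hilbert space containing $W^{1,2}(\Omega)$, with
\begin{equation}\label{sob1}
\|f\|_\E^2:=\|\nabla f\|_2^2+\ell^{-2}\|f\|_2^2,\qquad \|f\|_{2^*}\le C\|f\|_\E .
\end{equation}

For a bounded open set $U\subset\Omega$, let $\T(U)$ be the space of $f\in W^{1,2}(\Omega)$ that vanish a.e.\ outside $U$. A function $h\in W^{1,2}(U)$ is \emph{Neumann harmonic in $U$} if
\[
\int_U\nabla h\cdot\nabla f=0\qquad\text{for all }f\in\T(U).
\]
Such a function is smooth in $U$. If $\ba\in L^2$ vanishes in $U$ and $\Q\ba=\nabla\phi$, then $\phi$ is Neumann harmonic in $U$.

Unless stated otherwise, a \emph{cutoff} is a Lipschitz function of $d(x,\cdot)$ with values in $[0,1]$, and its support is taken relative to $\Omega$. Since $|\nabla d(x,\cdot)|\le1$, cutoffs satisfy the usual gradient bounds. If $h$ is Neumann harmonic in $U$ and the cutoff $\eta$ is supported in $U$, the test function $\eta^2h$ gives Caccioppoli's inequality
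\begin{equation}\label{cacc}
\int\eta^2|\nabla h|^2\le4\int h^2|\nabla\eta|^2 .
\end{equation}

\subsection{Volume Bounds and Hardy Inequalities}

The two lemmas below are standard consequences of a Sobolev inequality. The second uses Maz'ya's truncation method \cite{Maz}.

\begin{lemma}\label{volume}
The following assertions hold.
\begin{itemize}
\item[(I)] If $r$ is admissible, then $r\le C\ell$ and $|D(x,r)|\ge cr^n$. In particular, $\Omega$ is bounded if $|\Omega|<\infty$.
\item[(II)] Each $\Omega_r(x)$ is covered by at most $C$ inner balls of radius $r$.
\item[(III)] If $\Omega$ is bounded or exterior, it satisfies $(P_\infty)$.
\end{itemize}
\end{lemma}

\pf Let $r\le R_0$ and $v(r)=r^{-n}|D(x,r)|$. Applying \eqref{sob0} to $(r-d(x,\cdot))_+$ gives $v(r/2)\le Cv(r)^{n/(n-2)}$. If $v(r)$ were below a small constant, then $v(2^{-k}r)\to0$. This is impossible because small inner balls are Euclidean balls. Thus $v(r)\ge c$.

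If $|\Omega|<\infty$ and $d(x,y)>kR_0$, there are points $x_i$ with $d(x,x_i)=iR_0$ for $0\le i\le k$. The balls $D(x_i,R_0/2)$ are disjoint, so $k\le C$. This proves (I).

For (II), one ball suffices if $r$ is not admissible. Otherwise take a maximal subset of $\Omega_r(x)$ that is $r$-separated for $d$. The inner balls of radius $r/2$ about its points are disjoint and lie in $B(x,2r)$, so (I) bounds their number.

For bounded domains, (III) follows from (I) and $(S_2)$. Let $\Omega$ be exterior. By (II), bounded subsets of $\Omega$ are bounded for $d$. Hence $D(x,r)\subset\Omega_r(x)\subset D(x,2r)$ for fixed $x$ and large $r$. A function on $\Omega_r(x)$ extends across the sphere $\partial B(x,r)$ to $\Omega$, with its Dirichlet integral multiplied by at most $C$. Now apply $(S_2)$ and H\"older's inequality. \fin

\begin{lemma}[Hardy Inequality]\label{hardy}
Assume $(S_s)$ and let $\nabla f\in L^s$. There is $c_f\in\R$ such that
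\[
\big\|\,|\cdot-x|^{-1}(f-c_f)\big\|_s\le C\|\nabla f\|_s,\qquad x\in\Omega .
\]
Moreover, $\|\,|\cdot-x|^{-1}f\|_2\le C\|f\|_\E$ for $f\in\E$.
\end{lemma}

\pf Let $c_f$ be a median of $f$ if $|\Omega|<\infty$, and the constant with $f-c_f\in L^{s^*}$ otherwise. Put $g=(f-c_f)_\pm$ and $g_k=\min\{(g-2^k)_+,2^k\}$ for $k\in\mathbb Z$. For any measurable set $F$ we have $\int_F|y-x|^{-s}dy\le C|F|^{s/s^*}$. Hence \eqref{sob0} gives
\[
\int\frac{g^s}{|y-x|^s}\,dy\le C\sum_k2^{ks}|\{g>2^{k+1}\}|^{s/s^*}\le C\sum_k\|\nabla g_k\|_s^s\le C\|\nabla f\|_s^s .
\]
For $f\in\E$ we have $c_f=0$ if $\ell=\infty$. Otherwise $\int c_f^2|y-x|^{-2}dy\le Cc_f^2\ell^{n-2}\le C\ell^{-2}\|f\|_2^2$. \fin

\subsection{Local Estimates for the Neumann Problem}

Moser's arguments \cite{Mo} apply to inner balls. We recall them to show where each hypothesis enters. When the center is fixed, we write $D_r=D(x,r)$.

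\begin{lemma}[Mean Value Inequality]\label{moser}
Let $R$ be admissible. Suppose that $0\le v\in W^{1,2}(D_R)$ and $\int\nabla v\cdot\nabla f\le R^{-2}\int vf$ for all $0\le f\in\T(D_R)$. Then $\sup_{D_{R/2}}v\le CR^{-n}\int_{D_R}v$.

Consequently, if $h\in W^{1,2}(D_R)$ and $\int\nabla h\cdot\nabla f=\int gf$ for all $f\in\T(D_R)$, with $g$ bounded, then
\begin{equation}\label{mv}
\sup_{D_{R/2}}|h|\le CR^{-n}\int_{D_R}|h|+CR^2\|g\|_\infty .
\end{equation}
\end{lemma}

\pf Let $R/2\le\rho<\rho'\le R$ and $t\ge2$. Take a cutoff $\eta$ equal to $1$ on $D_\rho$ and supported in $D_{\rho'}$. Test with $\eta^2v\min\{v,k\}^{t-2}$, use \eqref{sob1} and $\ell^{-1}\le C/R$, and let $k\to\infty$. This gives
\[
\|v\|_{L^{tn/(n-2)}(D_\rho)}\le\Big(\frac{Ct}{\rho'-\rho}\Big)^{2/t}\|v\|_{L^t(D_{\rho'})} .
\]
Iteration in $t$, followed by Young's inequality, yields
\[
\sup_{D_\rho}v\le C(\rho'-\rho)^{-n/2}\|v\|_{L^2(D_{\rho'})}\le\frac12\sup_{D_{\rho'}}v+C(\rho'-\rho)^{-n}\int_{D_R}v .
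\]
The first inequality shows that $v$ is bounded on $D_{3R/4}$. The usual iteration over radii in $[R/2,3R/4]$ then absorbs the supremum on the right.

For \eqref{mv}, take $v=|h|+R^2\|g\|_\infty$. Its hypothesis follows by testing the equation with $fh(h^2+\varepsilon)^{-1/2}$, for bounded $f\ge0$, and letting $\varepsilon\to0$. \fin

\begin{lemma}[H\"older Estimate]\label{holder}
Assume $(P)$. There is $\theta\in(0,1)$ such that, for admissible $R$ and bounded Neumann harmonic $h$ in $D_R$,
\[
\osc_{D_r}h\le C(r/R)^\theta\osc_{D_R}h,\qquad 0<r\le R .
\]
\end{lemma}

\pf Normalize so that $0\le h\le1$, and put $\rho=R/(2\kappa)$. Replacing $h$ by $1-h$ if necessary, assume that $h\ge1/2$ on at least half of $D_\rho$. Let $v=(-\log(2h+2\varepsilon))_+$. This is a convex Lipschitz function of $h$, so it satisfies the hypothesis of Lemma \ref{moser}.

Testing with $\eta^2/(h+\varepsilon)$ gives $\int_{D_{\kappa\rho}}|\nabla v|^2\le C\rho^{n-2}$. Since $v$ vanishes on half of $D_\rho$, condition $(P)$ gives $\int_{D_\rho}v^2\le C\rho^n$. Hence $v\le C$ on $D_{\rho/2}$. Letting $\varepsilon\to0$, we get $h\ge c$ there. Thus the oscillation decreases by a fixed factor from $D_R$ to $D_{R/(4\kappa)}$, and we iterate. \fin

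\section{Auxiliary Results}\label{aux}

\subsection{A Flux Estimate}

The next lemma is used in both directions of the characterization.

\begin{lemma}\label{flux}
Let $\rho$ be admissible, and let $h$ be Neumann harmonic in $D(x,6\rho)$ with $|h|\le1$. Let $\ba\in L^2$ vanish outside $D(x,\rho)$, and let $\phi$ be any function with $\nabla\phi=\Q\ba$. Then
\[
\Big|\int\nabla h\cdot\ba\Big|\le C\rho^{-2}\int_{\{\rho<d(x,\cdot)<6\rho\}}|\phi| .
\]
\end{lemma}

\pf Let $\eta$ be a cutoff equal to $1$ on $D_{3\rho}$ and supported in $D_{4\rho}$. Since $\nabla(\eta h)\in GL^2$, we have
\[
\int\nabla h\cdot\ba=\int\nabla(\eta h)\cdot\ba=\int\nabla(\eta h)\cdot\nabla\phi .
\]
Subtracting $\int\nabla h\cdot\nabla(\eta\phi)=0$ gives
\begin{equation}\label{green}
\int\nabla h\cdot\ba=\int(h\nabla\phi-\phi\nabla h)\cdot\nabla\eta .
\end{equation}
The function $\phi$ is Neumann harmonic in $U=\{\rho<d(x,\cdot)<6\rho\}$. By \eqref{mv} on balls of radius $\rho$, we have $|\phi|\le\Lambda:=C\rho^{-n}\int_U|\phi|$ on $D_{5\rho}\setminus D_{2\rho}$. By \eqref{cacc},
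\[
\int_{D_{4\rho}\setminus D_{3\rho}}|\nabla\phi|^2\le C\Lambda^2\rho^{n-2},\qquad \int_{D_{4\rho}}|\nabla h|^2\le C\rho^{n-2}.
\]
Hence the right side of \eqref{green} is at most $C\Lambda\rho^{n-2}$ in absolute value. \fin

\subsection{A Hardy Inequality with a Morrey Weight}

The weight in the following inequality is built from the logarithmic gradient of a positive solution of a Schr\"odinger equation. This device is familiar from the theory of form-bounded potentials; see \cite{MV}.

\begin{lemma}\label{L1}
Let $x\in\Omega$, $R>0$ and $\nabla\phi\in L^2$. There are $c_0\in\R$ and $0\le\Gamma\in L^2$, with $\|\Gamma\|_{M_{2,n-2}}\le C$, such that
\[
\int_{\Omega_R(x)}\frac{|\phi(y)-c_0|}{|y-x|^2}\,dy\le\int\Gamma|\nabla\phi| .
\]
\end{lemma}

\pf Subtract a constant so that $\phi\in\E$, with $\int\phi=0$ if $\Omega$ is bounded. By Lemma \ref{hardy}, for small $c$ the integrable function $V=c|\cdot-x|^{-2}\mathbf 1_{\Omega_R(x)}$ satisfies $\int Vf^2\le\frac12\|f\|_\E^2$. The Lax--Milgram theorem gives $z\in\E$ with
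\[
(z,f)_\E=\int V(1+z)f,\qquad f\in\E .
\]
The choice $f=\min\{z,0\}$ gives $\|f\|_\E^2\le\frac12\|f\|_\E^2$, so $z\ge0$. Put $\gamma=|\nabla z|/(1+z)\in L^2$. For bounded $0\le\psi\in\E$, the choice $f=\psi/(1+z)$ gives
\begin{equation}\label{riccati}
\int(V+\gamma^2)\psi\le\int\gamma|\nabla\psi|+\ell^{-2}\int\psi .
\end{equation}
Take $\psi=\eta^2$, where $\eta$ is a Euclidean cutoff equal to $1$ on $B(y,r)$ and supported in $B(y,2r)$. Since
\begin{equation}\label{ell}
\ell^{-2}|\Omega_{2r}(y)|\le|\Omega_{2r}(y)|^{1-2/n}\le Cr^{n-2},
\end{equation}
we obtain $\int\gamma^2\eta^2\le Cr^{n-2}$. Thus $\|\gamma\|_{M_{2,n-2}}\le C$. Next take $\psi=\min\{|\phi|,k\}$ in \eqref{riccati} and let $k\to\infty$. We get
\[
\int V|\phi|\le\int\gamma|\nabla\phi|+\ell^{-2}\int|\phi| ,
\]
which finishes the proof when $\ell=\infty$.

If $\ell<\infty$, let $g$ be $\sgn\phi$ minus its mean. Let $v\in W^{1,2}(\Omega)$ have mean zero and solve $\int\nabla v\cdot\nabla f=\ell^{-2}\int gf$ for all $f\in W^{1,2}(\Omega)$. Then
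\[
\ell^{-2}\int|\phi|=\int\nabla v\cdot\nabla\phi .
\]
By $(S_2)$ we have $\|v\|_2\le C\ell\|\nabla v\|_2$, so the choice $f=v$ gives $\|v\|_2\le C\ell^{n/2}$. Now \eqref{mv} with $R=R_0$ gives $\|v\|_\infty\le C$. Testing with $\eta^2v$ and using \eqref{ell}, we find $\|\nabla v\|_{M_{2,n-2}}\le C$. So $\Gamma=C(\gamma+|\nabla v|)$ has the required properties. \fin

\subsection{Solenoidal Fields in Morrey Spaces}

A gradient in $H_{q',\lambda}$ need not lie in $L^{q'}$, and on a rough domain we cannot mollify up to the boundary. We instead remove the set where the small blocks accumulate. The proof uses no hypothesis on the domain.

\begin{lemma}[Approximation Lemma]\label{density}
Let $q\ge2$ and $0\le\lambda\le n-q$. Then $M_{q,\lambda}\cap SL^q\subset SM_{q,\lambda}$.
\end{lemma}

\pf Let $\bw\in M_{q,\lambda}\cap SL^q$ and $\nabla\phi\in GH_{q',\lambda}$. By \eqref{ann}, we must show that $\int\bw\cdot\nabla\phi=0$. Since $|\bw||\nabla\phi|\in L^1$, we may truncate $\phi$ and assume that it is bounded.

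Write $|\nabla\phi|\le g_0+\sum c_k|a_k|$, where $c_k\ge0$, $\sum c_k<\infty$, and each $a_k$ is a block on $\Omega_{r_k}(x_k)$ with $r_k<1$. The function $g_0\in L^{q'}$ collects the blocks of radius at least $1$. Let $\eta_k$ be a Euclidean cutoff equal to $1$ on $B(x_k,r_k)$ and supported in $B(x_k,2r_k)$. Put
\[
W=\sum_kc_kr_k^{-\lambda}\eta_k^q\in W^{1,1}(\R^n),\qquad f_k=|a_k|+r_k^{-\lambda-1}\mathbf 1_{\Omega_{2r_k}(x_k)} .
\]
Since $(n-\lambda)/q'\ge1$ and $r_k<1$, we have $\|f_k\|_{q'}\le Cr_k^{-\lambda/q}$. Thus the $f_k$ are bounded multiples of blocks. Moreover,
\[
|\nabla\phi|+|\nabla W|\le g_0+C\sum_kc_k\eta_kf_k\le g_0+CW^{1/q}g_1,\qquad g_1=\Big(\sum_kc_kr_k^{\lambda q'/q}f_k^{q'}\Big)^{1/q'}\in L^{q'},
\]
where the second step is H\"older's inequality for sums. The first inequality shows that $|\bw||\nabla W|\in L^1$. The second shows that $\nabla(\zeta_L\phi)\in L^{q'}$, where $\zeta_L=(1-W/L)_+$. Therefore
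\[
0=\int\bw\cdot\nabla(\zeta_L\phi)=\int\zeta_L\,\bw\cdot\nabla\phi-\frac1L\int_{\{W<L\}}\phi\,\bw\cdot\nabla W .
\]
Letting $L\to\infty$ proves the claim. \fin

\section{Proof of the Main Results (Theorems \ref{main} and \ref{second})}\label{proofs}

To treat both theorems together, we say that $(A_q)$ holds in either of the following cases:
\begin{itemize}
\item $q=2$ and $\Omega$ satisfies $(S_2)$;
\item $2<q<n$, $\Omega$ satisfies $(S_s)$ for all $1<s<n$, and the decomposition holds in $L^q$.
\end{itemize}

\begin{lemma}\label{compat}
Assume $(A_q)$. For $\bu\in L^2\cap L^q$ we have $\|\Q\bu\|_q\le C\|\bu\|_q$ and $\bu-\Q\bu\in SL^q$. For $\ba\in L^2\cap L^{q'}$ we have $\|\Q\ba\|_{q'}\le C\|\ba\|_{q'}$.
\end{lemma}

\pf Let $\nabla p$ be the gradient part of $\bu$ in $L^q$, and let $\nabla p_2=\Q\bu$. If $\Omega$ is bounded, these agree by Remark \ref{bounded}. Otherwise, normalize so that $p\in L^{q^*}$ and $p_2\in L^{2^*}$. Their difference is Neumann harmonic in every inner ball, so \eqref{mv} with $R\to\infty$ shows that it vanishes. The last assertion follows from the symmetry of $\Q$. \fin

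\subsection{Sufficiency of the Poincar\'e Condition}\label{suff}

Throughout this subsection we assume $(A_q)$. Let $\theta$ be the exponent of Lemma \ref{holder} if $(P)$ holds, and let $\theta=0$ otherwise.

\begin{proposition}\label{estimate}
Let $\bu\in C_0^\infty(\Omega)^n$. Then $\Q\bu\in M_{q,n-q}$, and
\[
\|\Q\bu\|_{M_{q,\mu}}\le C\|\bu\|_{M_{q,\mu}}\qquad\text{for }0\le\mu<n-q+q\theta .
\]
\end{proposition}

\pf Let $r$ be admissible, and let $h$ be bounded and Neumann harmonic in $D_{6r}$. For $\ba\in C_0^\infty(D_r)^n$, Lemma \ref{compat} and $(S_{q'})$ give a potential $\phi$ of $\Q\ba$ with $\|\phi\|_{(q')^*}\le C\|\ba\|_{q'}$. Hence $r^{-2}\int_{D_{6r}}|\phi|\le Cr^{n/q-1}\|\ba\|_{q'}$. Lemma \ref{flux} and duality give
\begin{equation}\label{caccq}
\|\nabla h\|_{L^q(D_r)}\le Cr^{n/q-1}\osc_{D_{6r}}h .
\end{equation}

Now fix any $x\in\Omega$ and $r>0$, and put $r_j=2^jr$. Write $\bu$ as the finite sum $\bu\mathbf 1_{D_{16r}}+\sum_{j\ge5}\bu_j$, where $\bu_j$ is the restriction of $\bu$ to $D_{r_j}\setminus D_{r_{j-1}}$. Let $\nabla p_j=\Q\bu_j$, with $\|p_j\|_{2^*}\le C\|\bu_j\|_2$. If $\bu_j\ne0$, then $r_{j-1}$ is admissible and $p_j$ is Neumann harmonic in $D_{r_{j-1}}$. By \eqref{mv}, and by Lemma \ref{holder} when $\theta>0$,
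\[
\osc_{D_{6r}}p_j\le C2^{-j\theta}\sup_{D_{r_{j-2}}}|p_j|\le C2^{-j\theta}r_j^{1-n/2}\|\bu_j\|_2 .
\]
Together with Lemma \ref{compat} and \eqref{caccq}, this gives
\begin{equation}\label{local}
\|\Q\bu\|_{L^q(D_r)}\le C\|\bu\|_{L^q(D_{16r})}+Cr^{n/q-1}\sum_{j\ge5}2^{-j\theta}r_j^{1-n/2}\|\bu\|_{L^2(D_{r_j})} .
\end{equation}
By H\"older's inequality, the right side is at most
\[
Cr^{\mu/q}\|\bu\|_{M_{q,\mu}}\sum_{j\ge0}2^{j(1-\theta-(n-\mu)/q)} .
\]
The series converges for $\mu<n-q+q\theta$, and Lemma \ref{volume}(II) gives the stated estimate.

Finally, $\|\bu\|_{L^2(D_R)}\le C(\bu)\min\{R^{n/2},1\}$. So the sum in \eqref{local} is bounded uniformly in $x$ and $r$, even when $\theta=0$. Hence $\Q\bu\in M_{q,n-q}$. \fin

\begin{proposition}\label{sufficiency}
Suppose that either $0\le\lambda<n-q$ and $(P_\infty)$ holds, or $\lambda=n-q$ and $(P)$ holds. Then the decomposition holds in $M=M_{q,\lambda}$, $\Z=\Z_{q,\lambda}$ and $H=H_{q',\lambda}$.
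\end{proposition}

\pf \emph{Part 1: $GM\cap SM=\{0\}$.} For bounded $\Omega$ this follows from Remark \ref{bounded}. Let $\Omega$ be unbounded and let $\nabla p\in GM\cap SM$. Put $\alpha=(n-\lambda)/q\ge1$. For the center and the radii $R$ in $(P_\infty)$, there are constants $c_R$ with
\[
\|p-c_R\|_{L^2(D_R)}\le CR^{1+n/2-\alpha}\|\nabla p\|_M .
\]
Since $\nabla f\in GH$ for $f\in\T(D_R)$, the function $p$ is Neumann harmonic in $D_R$. By \eqref{mv}, its oscillation on $D_{R/2}$ is at most $CR^{1-\alpha}\|\nabla p\|_M$. If $\alpha>1$, letting $R\to\infty$ shows that $p$ is constant. If $\alpha=1$, then $p$ is bounded, and Lemma \ref{holder} shows that it is constant.

\emph{Part 2: the Zorko space.} Choose $\mu$ with $\lambda<\mu<n-q+q\theta$, and let $\bu$ be a test field. By Proposition \ref{estimate}, $\Q\bu\in L^q\cap M_{q,\mu}$. The inequality
\[
\|f\|_{M_{q,\lambda}}\le\|f\|_q^{1-\lambda/\mu}\|f\|_{M_{q,\mu}}^{\lambda/\mu}
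\]
shows that $\Q\bu$ is the limit in $M$ of bounded truncations with bounded support. These belong to $L^{n/\alpha}\subset\Z$, so $\Q\bu\in G\Z$. Lemmas \ref{compat} and \ref{density}, with \eqref{ann}, give $\bu-\Q\bu\in S\Z$. By density and Proposition \ref{estimate}, $\Z=G\Z+S\Z$. The sum is direct by Part 1.

\emph{Part 3: duality.} Taking annihilators and using \eqref{ann}, we obtain $H=GH\oplus SH$. Taking them again gives $M=(SH)^\perp\oplus SM$. De Rham's lemma gives $(SH)^\perp\subset GM$, so $M=GM+SM$. This sum is direct by Part 1. \fin

\subsection{Necessity of the Poincar\'e Condition}\label{nec}

\begin{proposition}\label{necessity}
Let $\Omega$ satisfy $(S_2)$, and assume one of the following:
\begin{itemize}
\item[(a)] $\|\Q\bu\|_{M_{2,n-2}}\le C\|\bu\|_{M_{2,n-2}}$ for all test fields $\bu$;
\item[(b)] $(S_{n'})$ holds, and $\|\Q\bu\|_{M_{2,n-2}}\le C\|\bu\|_n$ for all test fields $\bu$.
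\end{itemize}
Then $\Omega$ satisfies $(P)$.
\end{proposition}

\pf In Parts 1 and 2, $R\le R_0$ is finite and $h$ is Neumann harmonic in $D(x,R)$ with $|h|\le1$.

\medskip
\noindent\emph{Part 1: logarithmic decay of the energy.} We claim that
\begin{equation}\label{decay}
r^{2-n}\int_{D(x,r)}|\nabla h|^2\le C\big(\log(R/r)\big)^{-4/3},\qquad 0<r\le R/6 .
\end{equation}
Let $\ba=\mathbf 1_{D_r}\nabla h$ and $\nabla\phi=\Q\ba$. Let $m\ge1$ be the largest integer with $6^mr\le R$. Apply Lemma \ref{flux} with $\rho=6^kr$ for $0\le k<m$, and add the results. The annuli are disjoint, so for every $c_0\in\R$,
\begin{equation}\label{sum}
m\|\ba\|_2^2\le CJ,\qquad J=\int_{D_R\setminus D_r}\frac{|\phi(y)-c_0|}{d(x,y)^2}\,dy .
\end{equation}
For $\bu\in L^2$, the symmetry of $\Q$ gives
\begin{equation}\label{sym}
\Big|\int\bu\cdot\nabla\phi\Big|=\Big|\int\Q\bu\cdot\ba\Big|\le r^{n/2-1}\|\ba\|_2\|\Q\bu\|_{M_{2,n-2}} .
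\end{equation}

Assume (a). That estimate extends to $\bu\in L^2\cap M_{2,n-2}$. Indeed, restricting $\bu$ to compact sets and mollifying gives test fields that converge in $L^2$, with Morrey norms at most $C\|\bu\|_{M_{2,n-2}}$. Take $c_0$ and $\Gamma$ from Lemma \ref{L1}. Use \eqref{sym} with $\bu=\Gamma\nabla\phi/|\nabla\phi|$, set equal to zero where $\nabla\phi=0$. Since $d(x,y)\ge|x-y|$, we obtain
\[
J\le\int\Gamma|\nabla\phi|\le Cr^{n/2-1}\|\ba\|_2 .
\]

Assume (b). Then \eqref{sym} gives $\|\nabla\phi\|_{n'}\le Cr^{n/2-1}\|\ba\|_2$. Take $c_0$ from Lemma \ref{hardy} with $s=n'$. Since $|D_\rho|\le C\rho^n$, H\"older's inequality gives
\[
J\le C\|\nabla\phi\|_{n'}\Big(\int_{D_R\setminus D_r}d(x,y)^{-n}dy\Big)^{1/n}\le Cm^{1/n}r^{n/2-1}\|\ba\|_2 .
\]

In both cases \eqref{sum} yields $r^{2-n}\|\ba\|_2^2\le Cm^{-2+2/n}$. As $n\ge3$, this proves \eqref{decay}.

\medskip
\noindent\emph{Part 2: a modulus of continuity.} We claim that for each $\varepsilon>0$ there is $\delta>0$, independent of $x$, $R$ and $h$, such that
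\begin{equation}\label{modulus}
\osc_{D(x,\delta R)}h\le\varepsilon .
\end{equation}
Let $\rho=\delta R$ with $\delta\le1/36$, and suppose that \eqref{modulus} fails. Fix an integer $N$. Since $D(x,\rho)$ is connected, its image under $h$ contains $N$ disjoint open intervals of length $\varepsilon/N$. For one of them, say $I$, the set $F=\{h\in I\}\cap D(x,4\rho)$ satisfies
\[
|F|\le C\rho^n/N .
\]
Choose $y\in D(x,\rho)$ such that $h(y)$ is the midpoint of $I$. Choose $\Phi\in C_0^\infty(I)$ with $0\le\Phi\le1$, $\Phi(h(y))=1$ and $|\Phi'|+|\Phi''|\le C_{N,\varepsilon}$. Put $v=\Phi(h)$. We shall show that $v(y)<1$ for suitable $N$ and $\delta$, which is a contradiction.

We use an averaged Green function, as in \cite{GW}. Let $\tau<\rho/2$ be so small that $\overline{B(y,2\tau)}\subset\Omega$, and put $B=B(y,\tau)$ and $U=D(y,8\rho)$. By \eqref{sob0}, there is $G\in\T(U)$ with
\[
\int\nabla G\cdot\nabla f=\frac1{|B|}\int_Bf,\qquad f\in\T(U).
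\]
Testing with $\min\{G,0\}$ shows that $G\ge0$. Testing with $\min\{G,t\}$ and using \eqref{sob0} gives $|\{G>t\}|\le Ct^{-n/(n-2)}$. Hence
\begin{equation}\label{weak}
\int_EG\le C|E|^{2/n}\qquad\text{for every measurable }E\subset\Omega .
\end{equation}
The function $G$ is continuous in $U$ and Neumann harmonic in $U\setminus\overline B$. Apply \eqref{mv} and \eqref{weak} on $D(z,d(y,z)/2)$, and then apply \eqref{cacc}. We obtain
\begin{equation}\label{G}
G(z)\le Cd(y,z)^{2-n}\quad\text{if }2\tau\le d(y,z)\le4\rho,\qquad \int_{D(y,3\rho)\setminus D(y,2\rho)}|\nabla G|^2\le C\rho^{2-n}.
\end{equation}
In particular, $G$ is bounded on $D(y,4\rho)$.

Let $\eta$ be a cutoff equal to $1$ on $D(y,2\rho)$ and supported in $D(y,3\rho)$. Test the equation of $G$ with $\eta v$ and the equation of $h$ with $\eta G\Phi'(h)$. Subtracting, we get
\[
\frac1{|B|}\int_Bv=\int v\nabla G\cdot\nabla\eta-\int G\Phi'(h)\nabla h\cdot\nabla\eta-\int\eta G\Phi''(h)|\nabla h|^2 .
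\]
Let $\tau\to0$. The part of the last integral over $B(y,2\tau)$ tends to zero, by \eqref{weak} and the smoothness of $h$ near $y$. For the remaining terms, \eqref{G} gives
\[
1=v(y)\le C\rho^{-n/2}|F|^{1/2}+C_{N,\varepsilon}\Big(\rho^{1-n/2}\|\nabla h\|_{L^2(D(y,3\rho))}+\int_{D(y,3\rho)}\frac{|\nabla h(z)|^2}{d(y,z)^{n-2}}\,dz\Big).
\]
Now apply \eqref{decay} in the ball $D(y,R/2)$, and put $L=\log(1/(6\delta))$. The first term in parentheses is at most $CL^{-2/3}$. Splitting into dyadic annuli, the second is at most $C\sum_{k\ge0}(L+k)^{-4/3}\le CL^{-1/3}$. Therefore
\[
1\le CN^{-1/2}+C_{N,\varepsilon}L^{-1/3}.
\]
This is false if we first take $N$ large and then $\delta$ small. So \eqref{modulus} holds.

\medskip
\noindent\emph{Part 3: the Poincar\'e inequality.} Let $\kappa\ge4$ be a constant, to be fixed below. Suppose first that $\kappa r\le R_0$. Both $(S_2)$ and \eqref{modulus} are invariant under dilation, so we may take $r=1$. We claim that every $g\in W^{1,2}(D_\kappa)$ with $0\le g\le1$ satisfies
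\begin{equation}\label{levels}
\min\big\{|\{g=0\}\cap D_2|,\ |\{g=1\}\cap D_2|\big\}\le C\int_{D_\kappa}|\nabla g|^2 .
\end{equation}
Let $z\in\T(D_\kappa)$ be such that $h=g-z$ is Neumann harmonic in $D_\kappa$. By \eqref{sob0}, $\|z\|_2\le C\kappa\|\nabla g\|_{L^2(D_\kappa)}$. So it suffices to bound the left side of \eqref{levels} by $C\|z\|_2^2$. This is clear if $\|z\|_2\ge1$.

If $\|z\|_2<1$, then \eqref{mv} gives $|h|\le C_1$ on $D_{\kappa/2}$, with $C_1$ independent of $\kappa$. By \eqref{modulus}, we can fix $\kappa$ so that $\osc_{D_2}h\le1/2$. Then either $h\ge1/4$ throughout $D_2$ or $h\le3/4$ throughout $D_2$. Hence $|z|\ge1/4$ on one of the two sets in \eqref{levels}, which proves the claim.

Let $f\in W^{1,2}_{\rm loc}(D_\kappa)$. We may assume that $\int_{D_\kappa}|\nabla f|^2=1$ and that $0$ is a median of $f$ on $D_2$. For $t>0$ and $k\ge0$, put
\[
\rho_k=1+\frac1{k+1},\qquad \mu_k=|\{f\ge2^kt\}\cap D_{\rho_k}| .
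\]
By \eqref{levels} with $g=\min\{f_+/t,1\}$, we have $\mu_0\le Ct^{-2}$. Let $\eta_k$ be a cutoff equal to $1$ on $D_{\rho_{k+1}}$ and supported in $D_{\rho_k}$. Applying \eqref{sob0} to $\eta_k\min\{(2^{-k}t^{-1}f-1)_+,1\}$ gives
\[
\mu_{k+1}^{1-2/n}\le C4^{-k}t^{-2}+C(k+1)^4\mu_k .
\]
Let $\beta=4^{n/(n-2)}>4$. Choose $b>0$ so small that $C(k+1)^4b\beta^{-k}\le\frac18b^{1-2/n}4^{-k}$ for all $k$. Then choose $t$ so large that $Ct^{-2}\le\min\{b,\frac18b^{1-2/n}\}$. By induction, $\mu_k\le b\beta^{-k}$ for all $k$. Thus
\[
\int_{D_1}f_+^2\le Ct^2+\sum_{k\ge0}4^{k+1}t^2\mu_k\le C .
\]
The same bound holds for $-f$. This proves \eqref{P} when $\kappa r\le R_0$.

If $\kappa r>R_0$, then $D(x,C\kappa r)=\Omega$ by Lemma \ref{volume}(I). In this case \eqref{P}, with dilation factor $C\kappa$, follows from $(S_2)$ and H\"older's inequality. \fin

\noindent\textbf{Proof of Theorems \ref{main} and \ref{second}.} All assertions that the decomposition holds follow from Proposition \ref{sufficiency} and Lemma \ref{volume}(III).

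Conversely, assume $(A_q)$ and suppose that the decomposition holds in $M=M_{q,n-q}$. Let $\bu$ be a test field. By Proposition \ref{estimate}, $\Q\bu\in GM$. By Lemmas \ref{compat} and \ref{density}, $\bu-\Q\bu\in SM$. So $\Q\bu$ is the gradient part of $\bu$ in $M$, and $\|\Q\bu\|_M\le C\|\bu\|_M$. For $q=2$ this is hypothesis (a) of Proposition \ref{necessity}. For $q>2$ it implies (b), by \eqref{chain}. Hence $(P)$ holds. This completes Theorem \ref{main} and Theorem \ref{second}(I).

The first assertion of Theorem \ref{second}(II) is case (b) of Proposition \ref{necessity}. Suppose next that $\Q$ is bounded in the norm of $M_{q,\lambda}$, where $q\ge2$ and $\alpha=(n-\lambda)/q\le1$. Since $L^{n/\alpha}\hookrightarrow M_{q,\lambda}$, the estimate
\[
\|\Q\bu\|_{L^2(\Omega_r(x))}\le Cr^{n/2-t}\|\bu\|_{n/t}
\]
holds for $t=\alpha$. It also holds for $t=n/2$. By the Riesz--Thorin theorem it holds for $t=1$, uniformly in $x$ and $r$. This is (b), so $(P)$ holds. The assertion on bounded domains now follows from Remark \ref{bounded}. \fin

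\subsection{Perforated Walls and Sharpness}\label{examples}

Let $K=(-1,1)^n$, $K^\pm=K\cap\{\pm x_n>0\}$ and $\Pi=K\cap\{x_n=0\}$. For a non-empty relatively open set $O\subset\Pi$, put
\[
K_O=K^+\cup O\cup K^- .
\]
This is a box divided by a wall whose holes form the set $O$. It is a John domain, so the decomposition holds in $M_{2,\lambda}(K_O)$ for all $\lambda<n-2$. Let $\capa E$ be the infimum of $\int_{\R^n}|\nabla\chi|^2$ over all $\chi\in W^{1,2}(\R^n)$ equal to $1$ near $E$.

\begin{proposition}[Capacity Criterion]\label{wall}
The decomposition holds in $M_{2,n-2}(K_O)$ if and only if there is $c>0$ such that
\begin{equation}\label{cdc}
\capa\big(O\cap B(z,r)\big)\ge cr^{n-2}\qquad\text{for all }z\in O,\ 0<r\le1 .
\end{equation}
\end{proposition}

\pf By Theorem \ref{main}, it suffices to show that \eqref{cdc} is equivalent to $(P)$. Note that $D(z,r)=K_O\cap B(z,r)$ for $z\in O$.

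Assume $(P)$, and let $\chi$ be a competitor for $\capa(O\cap B(z,r))$. The function $f=\sgn(x_n)(1-\chi)$ belongs to $W^{1,2}(D(z,r))$. It is odd in $x_n$, so it has mean zero on $D(z,r/\kappa)$. By $(P)$ and the Sobolev inequality in $\R^n$,
\[
cr^{n/2}\le\|f\|_{L^2(D(z,r/\kappa))}+\|\chi\|_{L^2(B(z,r))}\le Cr\|\nabla\chi\|_{L^2(\R^n)} .
\]
This gives \eqref{cdc}.

Assume \eqref{cdc}. In view of $(S_2)$, it suffices to prove \eqref{P} for $r\le1/2$. If $D(x,r)$ does not meet $O$, it is convex and \eqref{P} is classical. Otherwise, pick $z\in O\cap D(x,r)$, so that $D(x,r)\subset D(z,2r)\subset D(x,3r)$. On the convex set $U=K\cap B(z,2r)$, put $f^\pm(y)=f(y',\pm|y_n|)$. The function $g=f^+-f^-\in W^{1,2}(U)$ has zero trace on $O\cap U$. Maz'ya's capacitary inequality \cite[Section 14.1]{Maz} gives
\[
\capa(O\cap U)\int_Ug^2\le Cr^n\int_U|\nabla g|^2 .
\]
Combining this with \eqref{cdc} and the Poincar\'e inequality for $f^+$ on $U$, we obtain \eqref{P}. \fin

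For example, \eqref{cdc} fails if $O$ is the union of the discs of radius $4^{-j}$ centered at $2^{-j}e_1$, $j\ge3$. On this domain the decomposition holds in $M_{2,\lambda}$ exactly when $\lambda<n-2$.

Our last example is modeled on Koskela's sets that are removable for one Sobolev exponent but not for smaller ones \cite{Ko}.

\begin{proposition}[Sharpness]\label{sharp}
There is $O$ such that $K_O$ satisfies $(P)$ and, for $q\ge2$, the decomposition holds in $M_{q,\lambda}(K_O)$ if and only if $q=2$ and $\lambda\le n-2$.
\end{proposition}

\pf Define $r_j$ by $r_j^{n-2}=j2^{-j(n-1)}$, and let $Z_j=\Pi\cap2^{-j}\mathbb Z^n$. Then $\#Z_j\le Cjr_j^{2-n}$. Let $O$ be the union of the discs $\Pi\cap B(z,r_j)$ over $z\in Z_j$ and $j\ge j_0$. We take $j_0$ so large that $r_j\le2^{-j-2}$ for $j\ge j_0$, and that the doubled discs have total area less than that of $\Pi$.

\emph{Part 1: the wall is removable for $W^{1,2}$.} Let $U\subset K$ be open and convex. Let $f\in W^{1,2}_{\rm loc}(U\cap K_O)$ have square integrable gradient, and let $f^\pm$ be its traces on the two sides of $\Pi$. Consider a cube $T\subset U$ of side $2^{-j}$ centered at $z\in Z_j$, and let $m^\pm$ be the means of $f$ on its two halves. The trace Sobolev inequality gives
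\[
\|f^\pm-m^\pm\|_{L^{2(n-1)/(n-2)}(T\cap\Pi)}\le C\|\nabla f\|_{L^2(T)} .
\]
Since $f^+=f^-$ on $\Pi\cap B(z,r_j)$, it follows that $|m^+-m^-|^2r_j^{n-2}\le C\int_T|\nabla f|^2$. Therefore
\[
\int_{T\cap\Pi}|f^+-f^-|^2\le C\big(2^{-j}+j^{-1}\big)\int_T|\nabla f|^2 .
\]
Summing over $T$ and letting $j\to\infty$ gives $f^+=f^-$ on $U\cap\Pi$. So $f\in W^{1,2}(U)$. In particular, $GL^2(K_O)=GL^2(K)$.

Since $O$ is dense in $\Pi$, the inner distance of $K_O$ is the Euclidean one. Hence $(P)$ follows from the Poincar\'e inequality on convex sets. Theorem \ref{main} gives the decomposition for $q=2$ and $\lambda\le n-2$.

\emph{Part 2: failure for the other indices.} Let $\chi_{j,z}$ be a Euclidean cutoff equal to $1$ on $B(z,r_j)$ and supported in $B(z,2r_j)$. The series $\chi=\sum_{j\ge j_0}\sum_{z\in Z_j}\chi_{j,z}$ converges in $W^{1,1}(\R^n)$. The function $\zeta=(1-\chi)_+$ vanishes near each point of $O$, and its trace on $\Pi$ equals $1$ on a set of positive area.

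We claim that $\nabla\zeta\in H_{q',\lambda}(K_O)$ for all the remaining indices. If $q>2$, then
\[
\|\nabla\zeta\|_{q'}\le C\sum_j\big(jr_j^{2-q'}\big)^{1/q'}<\infty ,
\]
and $L^{q'}\subset H_{q',\lambda}$ on a bounded domain. If $q=2$ and $\lambda>n-2$, each $\nabla\chi_{j,z}$ is at most $Cr_j^{(n+\lambda)/2-1}$ times a block. Hence
\[
\|\nabla\zeta\|_{H_{2,\lambda}}\le C\sum_jjr_j^{(\lambda-n+2)/2}<\infty .
\]

Choose $\bu\in C^\infty_{0,\sigma}(K)$ with $\int_\Pi\zeta u_n^2>0$, and put $\phi=\sgn(x_n)\zeta u_n$. Then $\nabla\phi\in GH_{q',\lambda}(K_O)$. Integration by parts on $K^\pm$ gives
\[
\int_{K_O}\bu\cdot\nabla\phi=-2\int_\Pi\zeta u_n^2\ne0 .
\]
So $\bu\notin SM_{q,\lambda}(K_O)$. On the other hand, $\Q\bu=0$ by Part 1. By Remark \ref{bounded}, $\bu$ has no Helmholtz decomposition in $M_{q,\lambda}(K_O)$. \fin

\end{document}
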